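# Fluctuation theorem without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation theorem is proved for reversible transitive Anosov flows on phase spaces that have finite volume but need not be compact, provided only a bounded contraction can accumulate far away. A steady state exists and the fluctuation relation holds on its whole range. The rate function is analytic except possibly for two affine pieces meeting at a corner, and the corner does occur. Thermostatted motion on modular surfaces is covered at every field strength.

## Fluctuations

The fluctuation theorem, as recalled in [1], concerns a compact phase space. We remove this restriction and determine what becomes of each conclusion.

Let $\Omega$ be a connected complete Riemannian manifold without boundary. Its universal cover is assumed to have positive injectivity radius and curvature bounded with all derivatives, so cusps are allowed. Let $S_t$ be the flow of a vector field $X$ with bounded derivatives and $0<\inf|X|\le\sup|X|\le1$. The flow is *Anosov*, with the same hyperbolicity constants at all points, and *transitive*: some forward orbit is dense.

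The *volume* $m$ is a probability measure with density $e^{-V}$ relative to the Riemannian volume, where $V$ has bounded derivatives. *Time reversal* is an isometric involution $I$ preserving $m$, with $IS_t=S_{-t}I$. The phase space contraction is
$$\sigma=-\operatorname{div}_mX,\qquad \sigma_\tau(x)=\int_0^\tau\sigma(S_tx)\,dt,\qquad m(S_\tau E)=\int_Ee^{-\sigma_\tau}dm .$$
Compactness is replaced by the following condition.

**(H)** *There is a compact set $K$ such that $\sigma_\tau$ is uniformly bounded on all orbit segments that avoid $K$.*

For instance, (H) holds if $\sigma$ has compact support. Put
$$\gamma=\limsup_{\tau\to\infty}\frac1\tau\log m\{x:\ S_tx\notin K\text{ for }0\le t\le\tau\}\in[-\infty,0].$$
For a Borel set $E$, let $E^s$ be the union of the stable discs of radius 1 centred in $E$. This is an analytic set, hence measurable.

**Proposition 1.** *There is a probability $\mu$, the SRB distribution, which gives the time averages of all bounded continuous observables for $m$-almost every initial point. It is ergodic and has full support. There is a constant $C$ such that, for all $E$, $\tau\ge0$ and $b\in\mathbb R$,*
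$$\mu(E)\le C\,m(E^s),\qquad m(E)\le C\,\mu(E^s),\tag1$$
$$\mu\{|\sigma_\tau+b|\le1\}\le Ce^{-b}\,\mu\{|\sigma_\tau-b|\le C\}.\tag2$$
*The average $\sigma_+=\int\sigma\,d\mu$ is nonnegative. It is positive if $\sigma$ has nonzero integral on some closed orbit.*

When $\sigma_+>0$, set $p=\sigma_\tau/(\tau\sigma_+)$.

**Proposition 2 (fluctuation theorem).** *Let $\sigma_+>0$. Under $\mu$, the variable $p$ obeys the large deviation principle with a concave upper semicontinuous rate function $\zeta$. That is, $\tau^{-1}\log\mu\{p\in\Delta\}$ has lower limit $\ge\sup_\Delta\zeta$ for open $\Delta$ and upper limit $\le\sup_\Delta\zeta$ for closed $\Delta$. There are numbers $1<p^*<\infty$, $0\le p_0<p^*$ and $0\le\lambda_0\le\frac12$ with the following properties.*

*(i) $\zeta$ is finite for $|p|<p^*$ and equals $-\infty$ for $|p|>p^*$. For all $p$,*
$$\zeta(-p)=\zeta(p)-p\,\sigma_+ .$$

*(ii) For $p_0<|p|<p^*$, $\zeta$ is analytic and $\zeta''<0$. For $0\le p\le p_0$, $\zeta(p)=\zeta(0)+\lambda_0\sigma_+p$.*

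*(iii) $\zeta(0)\ge\max(\gamma,-\sigma_+/2)$. If $\zeta(0)>\gamma$, then $\zeta$ is analytic with $\zeta''<0$ on all of $(-p^*,p^*)$. If $\gamma=0$, then $\zeta=0$ on $[0,1]$.*

For compact $\Omega$ one takes $K=\Omega$ and $\gamma=-\infty$, and recovers the theorem of Gallavotti and Cohen [2] in Gentile's version for flows [3]; see also [4]. The relation itself goes back to Evans, Cohen and Morriss [5].

Later extensions weakened the hyperbolicity on compact spaces [6,7], or allowed collisions in the weakly forced Lorentz gas [8]. A general framework relating transient and stationary fluctuations is in [9]. On noncompact spaces, boundary terms can spoil the relation [10,11]. For diffusions on $\mathbb R^d$ it has been proved under a Lyapunov condition [12], and affine pieces are known in a small noise limit [13].

The closest dynamical results concern equilibrium states of noncompact systems and the pressure at infinity [14–17], whose role is played here by $\gamma$. Large deviation estimates have been obtained for noncompact geodesic flows [18], and for countable Markov shifts and their suspensions [19]. We know of no earlier stationary fluctuation theorem for noncompact Anosov systems. The propositions assume no symbolic coding, no gap at infinity and no rate of mixing, and the steady state is constructed in the proof.

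*Remarks.* (1) Maps are included through their suspension with unit roof. Give $\Omega\times[0,1]$ the volume $e^{-\beta(t)\sigma(x)}dm\,dt$, where $\beta$ rises from 0 to 1, is flat at the ends, and satisfies $\beta(t)+\beta(1-t)=1$. The reversal is $(x,t)\mapsto(ISx,1-t)$.

(2) By (i) and (ii), $\zeta$ has a corner at 0 exactly when $\lambda_0<\frac12$. An example with $\lambda_0=0$ is given below. We do not settle whether $0<\lambda_0<\frac12$ occurs.

(3) Condition (H) cannot be replaced by boundedness of $\sigma$; see the Appendix.

## Volume and steady state

Constants $C,c>0$ may change from line to line, and $\asymp$ means equality up to such constants. Local constructions take place in the universal cover. We write $W^s_r,W^u_r$ for strong stable and unstable discs of radius $r$, and $\ell$ for volume on unstable leaves. Let $\ell_z$ be the restriction of $\ell$ to $W^u_\delta(z)$, projected to $\Omega$. The radius $\delta$ is so small that all distances written $O(\delta)$ are less than 1 and much less than the scale $\delta_0$ in (b).

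We use the following standard facts [20]. Their proofs are local and need only the bounds assumed above, so the constants are uniform.

- **(a)** Stable discs contract exponentially in the future, and unstable discs in the past. Hence time integrals of a bounded Hölder function along two such converging orbits differ by $O(1)$. In particular, the Jacobian of $S_{-t}$ along $W^u$ varies by a bounded factor on a disc, uniformly in $t\ge0$.
- **(b)** There is a local product structure with Hölder coordinates at a fixed scale $\delta_0$, and the shadowing lemma holds. Weak stable holonomies between nearby unstable discs have Hölder Jacobians bounded away from 0 and $\infty$.
- **(c)** In a product box, $m$ is comparable to a multiple of the product of the leaf volumes. In particular $m(dz)\,\ell_z(dy)\asymp m(dy)\,\ell_y(dz)$.

Enlarge $K$ so that it is $I$-invariant and contains a ball; this can only lower $\gamma$. Let $K^r$ denote its closed $r$-neighbourhood. Choose a compactly supported Hölder function $\rho\ge0$ with $\rho\ge1$ on $K^3$, and define the *clock*
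$$A_t(x)=\int_0^t\rho(S_rx)\,dr .$$
Cut $[0,t]$ into unit intervals. The orbit meets $K$ in at most $A_t$ of them, and (H) applies to the stretches in between. Therefore
$$|\sigma_t|\le C(1+A_t).\tag3$$

**Lemma 1.** *Let $Q$ be compact. For $z,z'\in Q$ there are an injective map $g:W^u_{O(\delta)}(z)\to W^u_{\delta/2}(z')$ with Jacobian at least $c$, and times $0\le t(u)\le C$, such that $S_{t(u)}g(u)\in W^s_{O(\delta)}(u)$. The constants depend on $Q$ but not on $z,z'$.*

*Proof.* The weak stable plaques through an unstable disc fill an open set. Hence every unstable disc contains a point with dense forward orbit. So for some $t_0\geq 1$ the set $S_{t_0}W^u_{\delta/2}(z')$ contains a disc of radius $\delta_0$ centred within $\delta$ of $z$. This persists for nearby $z,z'$, so $t_0$ can be bounded on $Q\times Q$. Let $g$ be the holonomy into that disc followed by $S_{-t_0}$. ∎

By Lemma 1 and (c), probability estimates pass between any disc centred in $Q$ and the volume on $Q$, if $Q$ contains a ball. The price is a constant factor and an $O(1)$ change in $\sigma_t$ and $A_t$. We call this *transfer*.

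**Lemma 2.** *Let $G\subset W^u_\delta(z)$ and $t\ge0$, with $S_tG\subset Q$. Let $G'$ be the preimage under $S_t$ of the $\delta$-neighbourhood of $S_tG$ in its leaf. Then for every $E$,*
$$\ell(G'\cap S_{-t}E)\ge c\,\ell(G)\inf_{y\in Q}\ell_y(E),\qquad 
\ell(G\cap S_{-t}E)\le C\,\ell(G')\sup_{y\in Q^1}\ell_y(E).$$

*Proof.* Let $J$ be the leaf Jacobian of $S_{-t}$. Consider pairs $y,y'$ on the leaf of $S_tG$ at distance less than $\delta$; for these, $J(y)\asymp J(y')$. For the first inequality, integrate $J(y)1_{S_tG}(y)1_E(y')$ over such pairs in both orders. For the second, do the same with $J(y)1_{S_tG}(y)1_E(y)$. ∎

**Lemma 3.** *For $m$-almost every point the clock diverges both in the future and in the past. In the future it also diverges $\ell_z$-almost everywhere, for every $z$.*

*Proof.* Let $N_+$ and $N_-$ be the sets where the future and past clocks stay finite. They are invariant. By (a), they are unions of stable and of unstable leaves respectively.

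By (3), $m(S_nE)\ge c\,m(E)$ for $n\ge0$ and $E\subset\{A_\infty\le L\}$. Since $m$ is finite, this set has no wandering subset of positive measure. Poincaré's argument then shows that almost every $x\in N_+$ belongs to its own $\omega$-limit set. On that set $\rho=0$, because $\rho$ is uniformly continuous and integrable along the forward orbit. Thus $\rho$ vanishes on the whole orbit of $x$, and $x\in N_-$.

The same argument works backwards, so $N_+=N_-$ up to a null set. By (b), (c) and Hopf's argument, $N_+$ is null or conull in each product box, hence in the connected space $\Omega$. It is essentially contained in $\{\rho=0\}$, so it is null. The last claim follows from (b) and (c). ∎

*Proof of Proposition 1.* For a finite measure $\nu$, put $U\nu=\int\ell_z\,\nu(dz)$. Call $\nu$ *regular* if $\nu\asymp U\nu$. The density of the push-forward $(S_t)_*m$ is $\exp(\sigma_t\circ S_{-t})$. By (a) and (c), these measures are regular with constants independent of $t\ge0$. So are their averages
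$$\nu_T=\frac1T\int_0^T(S_t)_*m\,dt ,$$
which we use as in Pesin and Sinai [21].

Define
$$\nu^L(E)=\int\nu(dx)\int_0^\infty 1_{\{A_t(x)\le L\}}\,1_E(S_tx)\,dt .$$
If the past clock of $y$ diverges, then
$$\int_0^\infty\rho(S_{-t}y)\,1_{\{A_t(S_{-t}y)\le L\}}\,dt=L.$$
Changing variables to $y=S_tx$, and using (3) and Lemma 3, we get
$$(\rho m)^L\asymp m,\qquad (\rho\nu)^L=L\nu .\tag4$$
The constants in the first relation depend on $L$. The second holds for invariant $\nu$ with $\nu(N_-)=0$.

Let $Q=(\operatorname{supp}\rho)^1$. Lemma 1 and (a) give a fixed $L$ such that $\ell_z^{\,1}(E)\le C\ell_{z'}^{\,L}(E^s)$ for all $z,z'\in Q$. If $\nu,\nu'$ are regular probabilities, then $\rho\nu\le C\int_Q\ell_z\,\nu(dz)$ and $\int_K\ell_{z'}\,\nu'(dz')\le C\rho\nu'$. Hence
$$(\rho\nu)^1(E)\le \frac{C}{\nu'(K)}\,(\rho\nu')^L(E^s).\tag5$$

*Existence.* For every $x$ and $t$,
$$\int_0^t\rho(S_rx)\,1_{\{A_{t-r}(S_rx)\le1\}}\,dr=\min(1,A_t(x)).$$
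Together with (4), (5) and Lemma 3, this gives
$$\nu_T(E)\le\frac1T\int_0^Tm\{A_t<1\}\,dt+(\rho\nu_T)^1(E)\le o(1)+C\,m(E^s).$$
Taking for $E$ the complement of a large ball shows that no mass escapes. Let $\mu$ be a limit point as $T\to\infty$. It is an invariant probability. It is also regular, since $z\mapsto\int f\,d\ell_z$ is continuous and compactly supported whenever $f$ is.

For such an $f$, the past and future time averages agree $\mu$-almost everywhere, and the past average is constant on unstable leaves. By regularity, the future average equals a constant $\ell_z$-almost everywhere for some $z$. By Lemma 1, it equals that constant almost everywhere on every disc, hence almost everywhere for $m$ and for $\mu$. This proves ergodicity and the assertion on time averages. The support of $\mu$ contains an unstable disc, hence a dense orbit.

*The inequalities.* Now $\mu(K)>0$ and $\mu(N_-)=0$. Applying (4) and (5) to the pair $m,\mu$ in both orders proves (1).

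The involution $IS_\tau$ changes the sign of $\sigma_\tau$ and has Jacobian $e^{-\sigma_\tau}$. This gives the Evans–Searles identity [22]:
$$\int f(-\sigma_\tau)\,dm=\int f(\sigma_\tau)\,e^{-\sigma_\tau}dm .\tag6$$
On a stable disc, $\sigma_\tau$ varies by $O(1)$. So (1) and (6) imply (2).

*Positivity* (compare [23]). By (1) and (6), $\mu\{\sigma_\tau\le-b\}\le Ce^{-b}$. The negative part of $\sigma_\tau$ therefore has bounded mean, and $\sigma_+\ge0$.

Suppose $\sigma_+=0$. Then $\int|\sigma_\tau|\,d\mu\le C$, so $m\{\sigma_\tau>b\}\le C/b$ for large $b$. This says that the densities of $(S_\tau)_*m$ are uniformly integrable. Hence $\mu=hm$ for some density $h$. Since $I_*\mu$ is also invariant and absolutely continuous, it equals $\mu$.

By regularity, $h$ is almost everywhere comparable to its average on the unstable disc. By reversal the same holds for the stable disc, and by invariance for a short orbit segment. Composing the three averages and using full support, we find that $\log h$ is locally essentially bounded. Now $\sigma_t=\log h\circ S_t-\log h$ almost everywhere. By continuity, $\sigma_t$ is bounded on all segments with both ends in a given bounded open set. Its integral on every closed orbit must then vanish. ∎

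## The rate function

By (1), it suffices to prove the large deviation principle under $m$. Put
$$Z_\tau(\lambda)=\int e^{-\lambda\sigma_\tau}dm,\qquad e(\lambda)=\limsup_{\tau\to\infty}\frac1\tau\log Z_\tau(\lambda).$$
The function $e$ is convex and Lipschitz. From (6) and (H),
$$e(0)=0,\qquad e(\lambda)=e(1-\lambda),\qquad e(\lambda)\ge\gamma .\tag7$$

Fix a compact set $Q\supset(\operatorname{supp}\rho)^1$. Define $Z^Q_\tau$ and $e^Q$ in the same way, integrating only over points with $x\in Q$ and $S_\tau x\in Q$.

**Lemma 4.** $e^Q=e$.

*Proof.* Let $r_0,r_1$ be the first and last times in $[0,\tau]$ at which the orbit is in $\operatorname{supp}\rho$. Take $r\in[r_0-1,r_0]$ and $r'\in[r_1,r_1+1]$. The segment from $r$ to $r'$ has both ends in $Q$, and by (H) its contraction is $\sigma_\tau+O(1)$. The Jacobian of $S_r$ at $x$ is bounded above and below. Average over $r,r'$ and change variables to $S_rx$. The orbits with no such visit contribute at most a constant, so
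$$Z_\tau\le C+C(\tau+1)\int_0^{\tau+2}Z^Q_n\,dn .$$
By Lemma 3 we may instead use the last visit before 0 and the first visit after $\tau$. Then $n=r'-r\ge\tau$ and $-n\le r\le0$, so
$$Z_\tau\le C\int_\tau^\infty n\,Z^Q_n\,dn .$$
The first bound gives $e\le e^Q$ when $e^Q\ge0$, and the second gives it when $e^Q<0$. The reverse inequality is clear. ∎

Let
$$q(\tau,b)=m\{x\in Q:\ S_\tau x\in Q,\ |\sigma_\tau(x)-b|\le1\}.$$
For any pairs $(\tau_j,b_j)$, $j=1,\dots,k$, we claim that
$$m\Big\{\big|\sigma_{\tau_1+\dots+\tau_k}-\textstyle\sum_jb_j\big|\le Ck\Big\}\ \ge\ c\prod_{j=1}^k\big(c\,q(\tau_j,b_j)\big).\tag8$$

We prove this by induction with $\inf_{z\in Q}\ell_z$ in place of $m$; then (c) gives (8). To place a new block $(\tau,b)$ in front, use (c) to find a disc centred in $Q^1$ on which that block has measure at least $c\,q(\tau,b)$. The first inequality of Lemma 2 attaches the old blocks. Lemma 1 then carries the resulting set to any disc centred in $Q$. Each operation costs a fixed factor and a fixed additive error, which proves the claim.

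Now argue by concatenation, following Ruelle and Lanford. Let
$$\zeta^Q(a)=\limsup_{\tau\to\infty,\ b/\tau\to a}\ \frac1\tau\log q(\tau,b).$$
This function is upper semicontinuous and equals $-\infty$ outside a bounded interval. Summing over integer $b$ and using Lemma 4 gives $e(\lambda)=\max_a[\zeta^Q(a)-\lambda a]$. Therefore
$$\tilde\zeta(a)=\inf_\lambda\,[e(\lambda)+\lambda a]\tag9$$
is the concave hull of $\zeta^Q$.

If $\tilde\zeta(a)$ is finite, there are $a_1,a_2$ and $\theta\in[0,1]$ with
$$a=\theta a_1+(1-\theta)a_2,\qquad\tilde\zeta(a)=\theta\zeta^Q(a_1)+(1-\theta)\zeta^Q(a_2).$$
Choose two long blocks that nearly attain $\zeta^Q(a_1)$ and $\zeta^Q(a_2)$. Repeat them in (8) for fractions $\theta$ and $1-\theta$ of the total time. This gives, for every $\varepsilon>0$,
$$\liminf_{\tau\to\infty}\frac1\tau\log m\{|\sigma_\tau/\tau-a|<\varepsilon\}\ge\tilde\zeta(a).$$
Chebyshev's inequality gives the upper bound for closed sets. So the large deviation principle holds with $\zeta(p)=\tilde\zeta(p\sigma_+)$. The fluctuation relation follows from (7) and (9).

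## Analyticity

We shall prove:
$$\text{if }\sigma_+>0\text{ and }e(\lambda)>\gamma,\text{ then }e\text{ is analytic near }\lambda\text{ and }e''(\lambda)>0.\tag{10}$$
The tool is a transfer operator for returns to a compact region at randomly chosen clock readings. It takes the place of a Markov partition. We first estimate the slow returns.

**Lemma 5.** *Let $\gamma'>\gamma$, $b>0$, and let $Q$ be compact. Then $\int e^{-bA_n^2}\,d\ell_z\le Ce^{\gamma'n}$ for $z\in Q$ and $n\ge0$.*

*Proof.* We may assume that $Q\supset K^4$ and that $n$ is an integer. Fix $\gamma''\in(\gamma,\gamma')$ and a small $\varepsilon>0$. The set $\{A_n>\varepsilon n\}$ contributes superexponentially little.

Call a unit time interval *bad* if the orbit meets $K^2$ during it. If $A_n\le\varepsilon n$, at most $\varepsilon n$ intervals are bad. The number of possible patterns is at most $e^{o(1)n}$, where $o(1)\to0$ as $\varepsilon\to0$.

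Fix a pattern, and apply the second inequality of Lemma 2 at the end of each maximal bad stretch. If the preceding good stretch has length $k$, the enlarged set $G'$ avoids $K^1$ during it. Transfer then gives $\ell(G')\le Ce^{\gamma''k}$, and the same bound holds for a final good stretch. The pattern thus has measure at most $C^{\varepsilon n+1}e^{\gamma''n'}$, with $(1-\varepsilon)n\le n'\le n$. Taking $\varepsilon$ small proves the lemma. ∎

*Random returns.* Take $\delta$ small enough that product boxes of size $O(\delta)$ centred in $K^3$ are embedded in $\Omega$. For $z_j\in K^3$, let $D_j$ be the closed disc $W^u_\delta(z_j)$. On its leaf put $\chi(u)=(\delta-d^u(u,z_j))_+$, where $d^u$ is the leaf distance.

A point near $z_j$ is uniquely of the form $S_\theta y$, with $y$ on the local stable leaf of a point $u$ of the local unstable leaf of $z_j$. Put
$$\rho_j(S_\theta y)=\chi(u)\,\eta(\theta,y,u),\qquad\eta=M(\delta-|\theta|)_+(\delta-d(y,u))_+ .$$
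With finitely many $z_j$ and $M$ large, $\rho=\sum_j\rho_j$ is an admissible choice for the clock. Let $D$ be the disjoint union of the $D_j$.

A *step* from $v\in D$ is made as follows. Draw a threshold $\xi$ with density
$$w(\xi)=2(\xi-\xi_0)_+\,e^{-(\xi-\xi_0)^2}.$$
Follow the orbit until $A_t(v)=\xi$, and there choose $j$ with probability $\rho_j/\rho$. By Lemma 3 this is possible for almost every $v$. The pair $(t,j)$ has law $w(A_t(v))\rho_j(S_tv)\,dt$.

Write $S_tv=S_\theta y$ as above. The step ends at the corresponding $u\in D_j$. Its *duration* is $t-\theta$, and its *contraction*, defined as in Sinai's reduction to the future, is
$$F=\lim_{r\to\infty}\,[\sigma_{t-\theta+r}(v)-\sigma_r(u)]=\sigma_{t-\theta}(v)+O(1).$$

By (b), each step from $D_i$ to $D_j$ belongs to a unique *branch* $g:D_j\to W^u_{2\delta}(z_i)$, which is a holonomy followed by the backward flow. The branch has a duration $t_g(u)$, a contraction $F_g(u)$ and a Jacobian $J_g(u)$, and
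$$y_g(u)=S_{t_g(u)}g(u)\in W^s_{O(\delta)}(u).$$
For functions on $D$ define
$$\mathcal L_{\lambda,s}f(u)=\sum_gk_g(u)\,e^{-\lambda F_g(u)-st_g(u)}f(gu),$$
$$k_g(u)=J_g(u)\,\chi(gu)\int w\big(A_{t_g(u)+\theta}(gu)\big)\,\eta(\theta,y_g(u),u)\,d\theta .$$
Suppose $v$ has density $\chi f$, and each step is weighted by the exponential factor above. By a change of variables, the endpoint then has density $\chi\,\mathcal L_{\lambda,s}f$.

*Spectrum.* For nearby $u,u'$ on one unstable leaf, let $n(u,u')$ be the first time at which the leaf distance of their images reaches $\delta_0$. Put $d_*=e^{-\kappa n}$. This lies between constant multiples of two positive powers of $d^u$.

Choose $\kappa$ small. By (a) and (b), the functions $t_g$, $F_g$, $\log J_g$, $\chi\circ g$, $\eta$ and the clock reading are then $d_*$-Lipschitz in $u$, uniformly in $g$. The orbits of $y_g(u)$ and $y_g(u')$ follow those of $u$ and $u'$ within $O(\delta)$. Hence
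$$d_*(gu,gu')\le Ce^{-\kappa t_g}d_*(u,u').$$
Choose $\xi_0$ so large that, on every branch with $k_g\not\equiv0$, this factor is at most $\frac12$, the duration is at least 1, and stable distances are at least halved.

Let $\operatorname{lip}f(u)=\sup_{u'}|f(u)-f(u')|/d_*(u,u')$, with $u'$ in the same disc as $u$. Let $\mathcal B$ be the Banach space with norm $\|f\|_\infty+\|\operatorname{lip}f\|_\infty$. Its unit ball is compact in the uniform norm.

Both $w$ and $w'$ are $O(e^{-\xi^2/2})$. By (3), a branch of duration $n+O(1)$ therefore defines an operator on $\mathcal B$ of norm at most
$$Ce^{-n\operatorname{Re}s}\int_{g(D_j)}e^{-A_n^2/5}\,d\ell ,$$
locally uniformly in complex $\lambda,s$. The images of these branches overlap a bounded number of times, because an orbit crosses the boxes a bounded number of times per unit time. By Lemma 5, $\mathcal L_{\lambda,s}$ is an analytic family of bounded operators for $\operatorname{Re}s>\gamma$.

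Now let $\lambda,s$ be real. Separating the variation of $f$ from that of the weights gives
$$\operatorname{lip}(\mathcal Lf)\le\tfrac12\mathcal L(\operatorname{lip}f)+C\|f\|_\infty .$$
If only one of $gu,gu'$ lies in $D$, one of the two weights vanishes and the term goes into $C\|f\|_\infty$. Iterating,
$$\|\operatorname{lip}\mathcal L^nf\|_\infty\le2^{-n}\|\mathcal L^n1\|_\infty\|\operatorname{lip}f\|_\infty+C_n\|f\|_\infty .$$
By Hennion's theorem [24], the essential spectral radius is at most half the spectral radius $R(\lambda,s)$.

The operator is also *strongly positive*: if $f\ge0$ is continuous and not identically zero, then $\mathcal Lf>0$ everywhere on $D$. Indeed, $\{\chi f>0\}$ contains a point $v$ with dense forward orbit. A late and close passage of this orbit near any given $u$ supplies a branch with $gu$ near $v$ and $k_g(u)>0$.

The Krein–Rutman theorem, in its form for operators whose essential spectral radius is smaller than their spectral radius [25], now applies. It shows that $R$ is a simple isolated eigenvalue with a strictly positive eigenfunction. Thus $R$ is analytic and $\mathcal L^n1\asymp R^n$. Since $t_g\ge1$, also $\partial_s\log R\le-1$.

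*Identification of $e$.* Start from $u_0$ with density $\chi$, and let $u_n$ be the point after $n$ steps and $\tau_n$ their total duration. Then $S_{\tau_n}u_0\in W^s_{O(\delta)}(u_n)$. The contractions of the steps telescope to $\sigma_{\tau_n}(u_0)+O(1)$. Consequently
$$\mathbb E\,e^{-\lambda\sigma_{\tau_n}(u_0)-s\tau_n}\asymp\int\chi\,\mathcal L^n1\,d\ell\asymp R^n .$$
Consider
$$\Phi(s)=\int_0^\infty dt\,e^{-st}\int_D\chi\,e^{-\lambda\sigma_t}d\ell .$$
By transfer, the inner integral lies between $cZ^Q_t$ and $CZ_t$. It changes by a bounded factor in unit time. By Lemma 4, the abscissa of convergence of $\Phi$ is therefore $e(\lambda)$.

The times $\tau_n$ are at least 1 apart, so $\sum_nR^n\le C\Phi(s)$. Conversely, a step from $v$ lasts longer than $t$ with probability at most $Ce^{-A_t(v)^2/2}$. Splitting the time integral at the $\tau_n$ gives
$$\Phi(s)\le C\sum_nR^n\int_0^\infty dt\,e^{-st}\int_De^{-A_t^2/2-\lambda\sigma_t}\,d\ell .$$
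The double integral is finite for $s>\gamma$, by (3) and Lemma 5.

Thus, for $s>\gamma$, $\Phi(s)$ is finite exactly when $R(\lambda,s)<1$. If $e(\lambda)>\gamma$, it follows that $R(\lambda,e(\lambda))=1$. The implicit function theorem shows that $e$ is analytic there.

*Strict convexity.* Suppose $e''(\lambda)=0$. Write $s=e(\lambda)$ and $s'=e'(\lambda)$. Then $R(\lambda+\varepsilon,s+\varepsilon s')=1+O(\varepsilon^3)$. Let $h_\varepsilon>0$ be the corresponding eigenfunctions, chosen analytic in $\varepsilon$. Let $\psi_1,\psi_2$ be the first two derivatives of $\log h_\varepsilon$ at $\varepsilon=0$. Put
$$\omega_g=k_ge^{-\lambda F_g-st_g}\,\frac{h_0\circ g}{h_0},\qquad Y_g=-F_g-s't_g+\psi_1\circ g-\psi_1 ,$$
so that $\sum_g\omega_g=1$. Differentiating the eigenvalue equation twice gives
$$\sum_g\omega_g\,\big[Y_g^2+\psi_2\circ g-\psi_2\big]=0 .$$
Evaluate this at a minimum point of $\psi_2$. Strong positivity forces $\psi_2$ to be constant. Hence $Y_g=0$ wherever $k_g>0$.

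Any segment with both ends in $K$ and a large clock reading is followed by a step of positive weight: project its starting point to some $D_i$ along the weak stable plaque. On all such segments, therefore, $\sigma_t+s't=O(1)$.

Apply this to long returns of a $\mu$-typical point of $K$, obtaining $\sigma_++s'=0$. Applying it to the reversed segments gives $-\sigma_++s'=0$. This contradicts $\sigma_+>0$ and proves (10).

*End of the proof of Proposition 2.* The ergodic theorem gives $\tilde\zeta(\sigma_+)=0$, and so $e(\lambda)\ge-\lambda\sigma_+$. By (7), $e$ attains its minimum $\zeta(0)=e(\frac12)\le0$ on an interval $[\lambda_0,1-\lambda_0]$, with $0\le\lambda_0\le\frac12$.

For $\lambda<\lambda_0$ we have $e(\lambda)>e(\frac12)\ge\gamma$, so (10) applies. Define
$$p^*\sigma_+=-e'(-\infty),\qquad p_0\sigma_+=-e'(\lambda_0-).$$
Then $0\le p_0<p^*<\infty$. Since $-\sigma_+$ is a subgradient of $e$ at 0, strict convexity on $(-\infty,0)$ gives $p^*>1$. The Legendre transform (9) now yields (i) and (ii).

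The lower bounds in (iii) are the bounds above for $e(\frac12)$. If $\zeta(0)>\gamma$, then (10) holds on the whole line. If $\gamma=0$, then $\zeta(0)=\zeta(1)=0$, and concavity gives $\zeta=0$ on $[0,1]$. ∎

## A test

Consider a particle of unit speed on a complete surface of curvature $-1$ whose limit set is the whole circle. It is driven by a field $E$, bounded with all derivatives, and is subject to a Gaussian thermostat:
$$\frac{Dv}{dt}=E-\langle E,v\rangle v .$$
The compact case was studied in [26,27]. Time reversal is $v\mapsto-v$, and the contraction of the Liouville measure is $\langle E,v\rangle$.

Assume $\inf(1+\operatorname{div}E)>0$. In suitable transversal coordinates the linearized equations are
$$\dot y=z-\langle E,v\rangle y,\qquad\dot z=(1+\operatorname{div}E)\,y .$$
The cone $yz\ge0$ is strictly invariant, and $|z|$ grows exponentially in it with uniform constants. This is Wojtkowski's argument [27]. It shows that the flows with fields $\vartheta E$, $0\le\vartheta\le1$, are uniformly Anosov.

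These flows are transitive. For $\vartheta=0$ this is classical [28]. Suppose it holds for $\vartheta$, and let $\vartheta'$ be close to $\vartheta$. Given points $x,x'$, follow the $\vartheta'$-orbit of $x$ for a long time. Then use a $\vartheta$-orbit to reach the remote past of the $\vartheta'$-orbit of $x'$, and follow the latter. The shadowing $\vartheta'$-orbit passes as close as desired to $x$ and then to $x'$. The permitted size of $|\vartheta-\vartheta'|$ is uniform, so finitely many such moves reach $\vartheta=1$. Shadowing also carries each closed geodesic to a homotopic closed orbit.

**Modular surfaces.** Let the surface have finite area. Let $E$ be closed and not exact, with a bounded primitive in each cusp. Then (H) holds. Some closed geodesic has a nonzero period, so $\sigma_+>0$, and both propositions apply.

An example is the real part of a nonzero cusp form of weight two, say for $\Gamma_0(11)$. Such a field is harmonic, so $\operatorname{div}E=0$ and *every amplitude is allowed*.

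**No corner for compactly supported fields.** Suppose in addition that $E$ has compact support, as happens if the primitive of a cusp form is cut off high in the cusps. We show that $\zeta$ is analytic on all of $(-p^*,p^*)$, whatever the amplitude.

Let $K$ consist of the unit vectors outside small cusp neighbourhoods, so that motion outside $K$ is geodesic. A geodesic reaching height $y$ stays in the cusp for a time $2\log y+O(1)$. The flux of geodesics reaching above height $y$ is of order $1/y$. Hence $\gamma=-\frac12$, and the points near $K$ that begin an excursion of duration $r+O(1)$ have volume at least $ce^{-r/2}$.

Lemmas 1 and 2 join an excursion of duration $r$ to one of duration $\tau-r$. This gives a set of volume at least $ce^{-\tau/2}$ of segments with $\sigma_\tau=O(1)$ and both ends in a fixed compact set. These segments are near $K$ only around the times $0,r,\tau$. The sets are therefore disjoint when $r$ runs through an arithmetic progression of large step.

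It follows that $q(\tau,b)\ge c\,\tau e^{-\tau/2}$ for some $b=O(1)$, with a suitable $Q$. Repeating this block in (8) gives
$$\zeta(0)=e(\tfrac12)\ge-\frac12+\frac{\log\tau-C}{\tau}>\gamma$$
for large $\tau$, and (iii) applies. The use of divergence to obtain a gap is analogous to [29].

**A corner.** Take a connected $\mathbb Z$-cover of a compact hyperbolic surface, and a smooth function $n$ that increases by 1 under the deck transformation. Put
$$P=\log(1+\varepsilon^2n^2),\qquad E=-\nabla P+\varepsilon E_1 ,$$
where $E_1$ is closed and compactly supported, with a nonzero period. For small $\varepsilon$ the condition on $\operatorname{div}E$ holds.

The volume $m\propto e^{-P}\times\text{Liouville}$ is finite, and its contraction is $\sigma=\varepsilon\langle E_1,v\rangle$. So (H) holds and $\sigma_+>0$. The region $|n|>C\tau$ has volume of order $1/\tau$ and cannot reach $K$ in time $\tau$. Hence $\gamma=0$, and
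$$\zeta(p)=0,\qquad\zeta(-p)=-p\,\sigma_+\qquad(0\le p\le1).$$
This flow is uniformly hyperbolic, reversible, transitive and dissipative. The fluctuation relation holds for it, while analyticity and strict concavity both fail.

## Appendix: a bounded contraction that violates the relation

On a compact phase space, changing the volume form does not affect the rate function [1]. Without compactness it can.

Take the cusped surface above with a compactly supported field. Let $\beta$ be a smooth function equal to $\log y$ in the cusps. Replace $m$ by the probability $m'\propto e^{-k\beta}m$, with $k>1$. The new contraction
$$\sigma'=\sigma+k\,\frac{d\beta}{dt}$$
is bounded, and every hypothesis except (H) still holds. The steady state $\mu$ and the average $\sigma_+$ are unchanged.

Let $G_\tau$ be the set of unit vectors with $\tau+C_0\le\beta\le\tau+C_0+1$ that point within a small fixed angle of the downward vertical. Then $m(G_\tau)\asymp e^{-\tau}$. For $C_0$ large, orbits starting in $G_\tau^s$ stay outside the support of the field up to time $\tau$, and $\beta$ decreases along them by $\tau+O(1)$. By (1),
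$$\mu\{|\sigma'_\tau+k\tau|\le C\}\ge ce^{-\tau}.$$
A rate function obeying the fluctuation relation would bound this probability by $e^{-k\tau+o(\tau)}$, which is impossible for $k>1$. The mechanism is the boundary term effect of [10,11]. Condition (H) excludes it.

## References

[1] G. Gallavotti, *Fluctuation theorem revisited*, preprint FM 04-04 (2004).

[2] G. Gallavotti, E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[3] G. Gentile, Forum Math. **10**, 89 (1998).

[4] D. Ruelle, J. Stat. Phys. **95**, 393 (1999).

[5] D. J. Evans, E. G. D. Cohen, G. P. Morriss, Phys. Rev. Lett. **71**, 2401 (1993).

[6] C. Maes, E. Verbitskiy, Commun. Math. Phys. **233**, 137 (2003).

[7] N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan, arXiv:1712.05167 and arXiv:2602.11768.

[8] M. Demers, L. Rey-Bellet, H.-K. Zhang, arXiv:1712.01112.

[9] V. Jakšić, C.-A. Pillet, L. Rey-Bellet, Nonlinearity **24**, 699 (2011).

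[10] R. van Zon, E. G. D. Cohen, Phys. Rev. Lett. **91**, 110601 (2003).

[11] F. Bonetto, G. Gallavotti, A. Giuliani, F. Zamponi, J. Stat. Phys. **123**, 39 (2006).

[12] H. Ge, arXiv:2612.06970.

[13] L. Bertini, G. Di Gesù, arXiv:1004.2371.

[14] O. Sarig, Commun. Math. Phys. **217**, 555 (2001).

[15] F. Paulin, M. Pollicott, B. Schapira, Astérisque **373** (2015).

[16] S. Gouëzel, C. Noûs, B. Schapira, S. Tapie, with an appendix by F. Riquelme, arXiv:2007.08816.

[17] V. Climenhaga, D. J. Thompson, T. Wang, arXiv:2606.20405.

[18] A. Velozo, arXiv:1711.06796.

[19] G. Iommi, T. Jordan, A. Velozo, arXiv:2609.16220.

[20] D. V. Anosov, Proc. Steklov Inst. Math. **90** (1967); A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995).

[21] Ya. B. Pesin, Ya. G. Sinai, Ergodic Theory Dynam. Systems **2**, 417 (1982).

[22] D. J. Evans, D. J. Searles, Phys. Rev. E **50**, 1645 (1994).

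[23] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).

[24] H. Hennion, Proc. Amer. Math. Soc. **118**, 627 (1993).

[25] R. D. Nussbaum, in *Fixed Point Theory*, Lecture Notes in Math. **886**, 309 (1981).

[26] F. Bonetto, G. Gentile, V. Mastropietro, Ergodic Theory Dynam. Systems **20**, 681 (2000).

[27] M. P. Wojtkowski, Fund. Math. **163**, 177 (2000).

[28] P. Eberlein, Ann. of Math. **95**, 492 (1972).

[29] F. Dal'bo, J.-P. Otal, M. Peigné, Israel J. Math. **118**, 109 (2000).
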